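\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calf}{{\mathcal F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\FPSH}{\calf\text{-}\!\operatorname{PSH}}
\newcommand{\DPSH}{\delta\!\operatorname{PSH}}
\newcommand{\QB}{\operatorname{QB}}

\begin{document}
\title[Positivity of the plurifine Monge-Amp\`ere operator]
{A short proof of the positivity of the plurifine Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of El Kadiri and Wiegerinck that a
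finite, weakly plurifinely plurisubharmonic function $f$ has a well defined,
positive Monge-Amp\`ere measure. Plurifinely near any point outside a
pluripolar set there is one bounded plurisubharmonic function $\psi$ such
that, for every $t>0$, the function $f+t\psi$ is plurifinely locally the
restriction of an ordinary plurisubharmonic function. The Monge-Amp\`ere
measure of $f+t\psi$ is therefore positive, and it is a polynomial in $t$.
The same construction gives an explicit local approximation of $f$ by
continuous plurisubharmonic functions.
\end{abstract}
\maketitle

\section{Introduction}

The coarsest topology on $\CC^n$ in which all plurisubharmonic functions are
continuous is the plurifine topology $\calf$. It goes back to Fuglede
\cite{F2}, and Bedford and Taylor \cite{BT2} showed that the Monge-Amp\`ere
operator on bounded plurisubharmonic functions is local with respect to it.
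Topological terms refer to $\calf$ when they carry the prefix $\calf$, and to
the Euclidean topology otherwise.

A function $f:U\to[-\infty,+\infty[$ on an $\calf$-open set $U$ is
\emph{(weakly) $\calf$-plurisubharmonic}, $f\in\FPSH(U)$, if it is
$\calf$-upper semicontinuous and if, for every complex line $L$, it is finely
subharmonic or $\equiv-\infty$ on each fine component of $L\cap U$,
cf.~\cite{EK,EW1,F1}. It is \emph{$C$-strongly $\calf$-plurisubharmonic} if
each point has a compact $\calf$-neighborhood $K\subset U$ on which $f$ is a
uniform limit of continuous plurisubharmonic functions defined near $K$.

El Marzguioui and Wiegerinck \cite{EW2} showed that a finite $f\in\FPSH(U)$ is
$\calf$-locally a difference $u-v$ of bounded plurisubharmonic functions. The
main theorem of El Kadiri and Wiegerinck, \cite[Theorem 4.6]{EKW}, says that
the signed measures $(dd^c(u-v))^n$ fit together to a \emph{positive} measure
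$(dd^cf)^n$ on $U$. Their proof approximates $f$ in the Dirichlet norm by a
duality argument for cones, deduces that $f$ is $C$-strongly
$\calf$-plurisubharmonic off a pluripolar set, and passes to the limit with a
plurifine convergence theorem for Monge-Amp\`ere measures. Later work, e.g.\
\cite{TVH,HCLL}, takes the theorem from \cite{EKW}, and we know of no other
proof. The proof given here does not approximate $f$ by a sequence of
plurisubharmonic functions. Its only passage to the limit is in a polynomial
of one real variable.

In Section \ref{sec2} we take a second look at the construction in \cite{EW2}.
There $f+t\psi$ is glued to a constant, where $\psi$ is a plurisubharmonic
function defining an $\calf$-neighborhood and $t$ is large compared with the
oscillation of $f$. Our observation is that where $f$ is continuous, one can
keep $\psi$ fixed and make $t$ as small as one likes, by gluing on small
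balls. In Section \ref{sec3} we check by polarization that $(dd^c(u-v))^n$ is
$\calf$-local. In Section \ref{sec4} we let $t\to0$ and obtain the main
theorem, Theorem \ref{main}. Section \ref{sec5} is not needed for this. It
recovers the approximation theorem \cite[Theorem 2.17]{EKW} from the same
gluing. No result of \cite{EKW} is used.

We write $\DPSH(\Omega)$ for the real vector space of differences of bounded
plurisubharmonic functions on an open set $\Omega\subset\CC^n$, and $\QB(U)$
for the trace on $U$ of the $\sigma$-algebra generated by the Borel sets and
the pluripolar sets. Balls are open. Statements in
\cite{EFW,EKW,EW1,EW2} are numbered as in the arXiv versions.

Besides the Bedford-Taylor theory recalled below, we rely on the following
basic facts.
\begin{itemize}
\item[(A)] The sets $\{z\in B:\psi(z)>0\}$, with $B$ a ball and
$\psi\in\PSH(B)$, form a base of $\calf$; see \cite{BT2} and
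\cite[Theorem 2.3]{EW1}.
\item[(B)] $\calf$ is quasi-Lindel\"of: every union of $\calf$-open sets is
the union of countably many of them and a pluripolar set \cite{BT2}.
\item[(C)] $\FPSH(U)$ is a convex cone, stable under finite maxima, that
contains the restrictions of plurisubharmonic functions. Belonging to it is an
$\calf$-local property. A bounded $\calf$-plurisubharmonic function on an open
set is plurisubharmonic. See \cite[Section 2, Proposition 2.14]{EFW}.
\end{itemize}
By (A) and (B), $\calf$-open sets belong to $\QB(\CC^n)$. We use (A) in the
following form. If $V$ is $\calf$-open and $a\in V$, there are an arbitrarily
small ball $B$ about $a$ and a \emph{bounded} $\psi\in\PSH(B)$ with
\begin{equation}\label{base}
\psi(a)=2,\qquad \{z\in B:\psi(z)\ge0\}\subset V.
\end{equation}
Indeed, replace the function $\psi$ from (A) by
$\max(4\psi/\psi(a)-2,\,-1)$ and shrink $B$.

\section{Local extension of $\calf$-plurisubharmonic functions}\label{sec2}

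The first three statements of this section are due to El Marzguioui and
Wiegerinck \cite[Theorems 3.1 and 3.3]{EW2}, who trace the gluing back to
\cite[pp.~88--90]{F1}. Their proofs are short, and we include them.

\begin{lemma}\label{glue}
Let $f\in\FPSH(V)$, let $D$ be a ball, and let $\psi\in\PSH(D)$ be bounded
with $\{\psi\ge0\}\subset V$. Suppose that $f\le c$ on $D\cap V$, where
$c\in\RR$. Then for every $t>0$ the function
\[
w=\begin{cases}\max(f+t\psi,\,c)&\text{on } D\cap V,\\
c&\text{on } D\setminus V\end{cases}
\]
is bounded and plurisubharmonic on $D$. The set $\{w>c\}$ is an $\calf$-open
subset of $D\cap V$ on which $w=f+t\psi$.
\end{lemma}

\begin{proof}
The bounded function $w$ is $\calf$-plurisubharmonic on $D\cap V$, and it
equals $c$ on the open set $\{\psi<0\}$. These two sets cover $D$, so
$w\in\PSH(D)$ by (C). The last assertion is then clear.
\end{proof}

\begin{cor}\label{diff}
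Let $f\in\FPSH(U)$ be finite. Every $a\in U$ has an $\calf$-open neighborhood
on which $f$ agrees with a function in $\DPSH(B)$, for some ball $B$ about $a$.
\end{cor}

\begin{proof}
Put $c=f(a)+1$ and $V=\{f<c\}$, and take $B,\psi$ as in \eqref{base}. Apply
Lemma \ref{glue} with $D=B$ and $t=1$. Then $w(a)>c$, and $f=w-\psi$ on
$\{w>c\}$.
\end{proof}

The next lemma, the quasi-Brelot property, concerns ordinary plurisubharmonic
functions. It is a form of the quasi-continuity theorem of \cite{BT1}.

\begin{lemma}\label{brelot}
Let $g\in\DPSH(\Omega)$. Every point of $\Omega$ outside some pluripolar set
has an $\calf$-open neighborhood $V\subset\Omega$ such that $g|_V$ is
continuous.
\end{lemma}

\begin{proof}
It suffices to treat plurisubharmonic $g$ and the points of a ball $B'$, where
$B'\Subset B\Subset\Omega$ and $B$ is a ball. By quasi-continuity
\cite[Theorem 3.5.5]{K} there are open sets $G_j\subset B'$ of capacity
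$C(G_j,B)<1/j$ such that $g|_{B'\setminus G_j}$ is continuous. Let
$\tilde G_j$ be the $\calf$-closure of $G_j$. A function in $\PSH(B)$ that is
$\le-1$ on $G_j$ is $\le-1$ on $\tilde G_j$, so the two sets have the same
relative extremal function in $B$. The outer capacity of a set $A\Subset B$ is
the total Monge-Amp\`ere mass of its regularized relative extremal function
\cite[Proposition 4.7.2]{K}. Hence $C^*(\tilde G_j,B)<1/j$. Thus
$\bigcap_j\tilde G_j$ has outer capacity zero, and so is pluripolar
\cite{BT1}. Every other point of $B'$ lies in one of the $\calf$-open sets
$B'\setminus\tilde G_j$.
\end{proof}

We come to the observation on which the proof rests. Note that $\psi$ does not
depend on $t$.

\begin{prop}\label{small}
Let $f\in\FPSH(V)$ be finite and continuous, and let $\psi$ be a bounded
plurisubharmonic function on a ball $B$ with $\{\psi\ge0\}\subset V$. Let
$t>0$. Then every point $b$ of $\{\psi>0\}$ has an $\calf$-open neighborhood
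on which $f+t\psi$ agrees with a bounded plurisubharmonic function defined on
a ball about $b$.
\end{prop}

\begin{proof}
Choose $c$ with $f(b)<c<f(b)+t\psi(b)$. By continuity there is a ball
$D\subset B$ about $b$ such that $f\le c$ on $D\cap V$. The function $w$ of
Lemma \ref{glue} satisfies $w(b)>c$, and $w=f+t\psi$ on $\{w>c\}$.
\end{proof}

\section{The Monge-Amp\`ere operator for differences of plurisubharmonic
functions}\label{sec3}

For bounded plurisubharmonic functions on $\Omega$, the product
$dd^cu_1\wedge\dots\wedge dd^cu_n$ is a positive Radon measure that does not
charge pluripolar sets \cite{BT1}. We regard it as a measure on $\QB(\Omega)$.
It is symmetric in the $u_i$, and additive and positively homogeneous in each
of them. It therefore extends uniquely to a symmetric $n$-linear map from
$\DPSH(\Omega)$ to the signed Radon measures that do not charge pluripolar
sets. This is the definition of $(dd^c(u-v))^n$ used in \cite{CW,EKW}. For
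$g,h\in\DPSH(\Omega)$ and $t\in\RR$ we have
\begin{equation}\label{poly}
(dd^c(g+th))^n=\sum_{p=0}^n\binom np t^p\,(dd^cg)^{n-p}\wedge(dd^ch)^p .
\end{equation}
So the mass of a fixed relatively compact set in $\QB(\Omega)$ is a polynomial
in $t$.

\begin{theorem}[{\cite[Corollary 4.3]{BT2}}]\label{BT}
If two bounded plurisubharmonic functions on $\Omega$ agree on an $\calf$-open
set $O\subset\Omega$, then their Monge-Amp\`ere measures have the same
restriction to $O$.
\end{theorem}

The extension to differences is \cite[Theorem 3.6]{EKW}. It follows from
Theorem \ref{BT} by the usual device of polarization.

\begin{lemma}\label{local}
Let $g_i\in\DPSH(\Omega_i)$, $i=1,2$, agree on an $\calf$-open set
$O\subset\Omega_1\cap\Omega_2$. Then $(dd^cg_1)^n|_O=(dd^cg_2)^n|_O$.
\end{lemma}

\begin{proof}
Write $g_i=u_i-v_i$ with $u_i,v_i$ bounded and plurisubharmonic, and put
$h=v_1+v_2$ on $\Omega_1\cap\Omega_2$. For $t\ge1$ the functions $g_1+th$ and
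$g_2+th$ are plurisubharmonic and agree on $O$. By Theorem \ref{BT},
\[
(dd^c(g_1+th))^n|_O=(dd^c(g_2+th))^n|_O\qquad(t\ge1).
\]
Both sides are polynomials in $t$, so they also agree at $t=0$.
\end{proof}

\section{Positivity of the Monge-Amp\`ere operator}\label{sec4}

Let $\mu$ be a signed Radon measure that does not charge pluripolar sets, and
let $O$ be an $\calf$-open subset of its domain. The following principle is
immediate from (B) and countable additivity.
\begin{itemize}
\item[($*$)] If every point of $O$ outside a pluripolar set has an
$\calf$-open neighborhood $W$ with $\mu|_W\ge0$, then $\mu|_O\ge0$.
\end{itemize}

\begin{prop}\label{pos}
Let $g\in\DPSH(\Omega)$ be $\calf$-plurisubharmonic on an $\calf$-open set
$O\subset\Omega$. Then $(dd^cg)^n|_O\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{brelot}, every $a\in O$ outside a pluripolar set has an
$\calf$-open neighborhood $V\subset O$ such that $g|_V$ is continuous. Take
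$B\subset\Omega$ and $\psi$ as in \eqref{base}, and put $W=\{\psi>0\}$. By
($*$) it suffices to show that $(dd^cg)^n|_W\ge0$.

Fix $t>0$. By Proposition \ref{small}, each point of $W$ has an $\calf$-open
neighborhood on which $g+t\psi$ agrees with a bounded plurisubharmonic
function $w$. On that neighborhood $(dd^c(g+t\psi))^n=(dd^cw)^n\ge0$, by Lemma
\ref{local}. Hence ($*$) gives
\[
(dd^c(g+t\psi))^n|_W\ge0\qquad\text{for every }t>0.
\]
The set $W$ does not depend on $t$, and by \eqref{poly} the left side is a
polynomial in $t$. Letting $t\to0$ we get $(dd^cg)^n|_W\ge0$.
\end{proof}

Let $f\in\FPSH(U)$ be finite. By a \emph{representation} of $f$ we mean a pair
$(O,g)$, where $O\subset U$ is $\calf$-open, $g\in\DPSH(\Omega)$ for some open
$\Omega\supset O$, and $f=g$ on $O$.

\begin{theorem}\label{main}
Let $U\subset\CC^n$ be $\calf$-open and let $f\in\FPSH(U)$ be finite. There is
a unique positive measure $(dd^cf)^n$ on $\QB(U)$ that does not charge
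pluripolar sets and satisfies
\begin{equation}\label{def}
(dd^cf)^n|_O=(dd^cg)^n|_O
\end{equation}
for every representation $(O,g)$ of $f$. It is $\calf$-locally finite.
\end{theorem}

\begin{proof}
By Corollary \ref{diff} and (B) there are representations $(O_j,g_j)$,
$j\ge1$, such that $U\setminus\bigcup_jO_j$ is pluripolar. Put
$A_j=O_j\setminus\bigcup_{i<j}O_i$. A measure with the stated properties must
be given by
\[
\mu(A)=\sum_{j\ge1}(dd^cg_j)^n(A\cap A_j),\qquad A\in\QB(U).
\]
By Proposition \ref{pos} each term is a positive measure. Hence so is $\mu$,
and it does not charge pluripolar sets. If $(O,g)$ is any representation, then
$(dd^cg_j)^n=(dd^cg)^n$ on $O\cap O_j$ by Lemma \ref{local}. The sets
$O\cap A_j$ partition $O$ up to a pluripolar set, so $\mu|_O=(dd^cg)^n|_O$.
Finally, $\mu$ is $\calf$-locally finite by Corollary \ref{diff} and
\eqref{def}, because $(dd^cg)^n$ is a Radon measure.
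\end{proof}

\begin{remark}
By uniqueness, two finite $\calf$-plurisubharmonic functions that agree on an
$\calf$-open set have the same Monge-Amp\`ere measure there. This is
\cite[Theorem 4.8]{EKW}. If $f$ is a finite plurisubharmonic function on an
open set, then \eqref{def} gives $(dd^cf)^n=(dd^c\max(f,-j))^n$ on $\{f>-j\}$.
So $(dd^cf)^n$ is the nonpolar part defined in \cite{BT2}, as noted in
\cite[Remark 4.7]{EKW}.
\end{remark}

\section{Approximation by continuous plurisubharmonic functions}\label{sec5}

In one variable, approximation on fine neighborhoods can be derived from the
harmonicity of extremal functions, an argument that fails for $n\ge2$;
cf.~\cite[Section 3]{W}. We apply instead the standard regularization by
suprema over balls to the functions of Lemma \ref{glue}. The result answers
Question 1 of \cite{EW2} affirmatively, provided that the neighborhood in that
question may be shrunk.

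\begin{theorem}\label{approx}
Let $V$ be $\calf$-open and let $f\in\FPSH(V)$ be finite and continuous. Then
$f$ is $C$-strongly $\calf$-plurisubharmonic on $V$.
\end{theorem}

\begin{proof}
Let $a\in V$, take $B,\psi$ as in \eqref{base}, and let $B'\Subset B$ be a
ball about $a$. Then $K=\overline{B'}\cap\{\psi\ge1\}$ is a compact
$\calf$-neighborhood of $a$ in $V$. Fix $t>0$. As $K$ is compact and $f$ is
continuous on $V$, there is $r>0$ such that for all $b\in K$
\[
B(b,2r)\subset B\qquad\text{and}\qquad
f\le f(b)+t/2\ \text{ on } B(b,2r)\cap V .
\]
On the open set $\omega=\bigcup_{b\in K}B(b,r)$ define
\[
f_t(z)=\sup\{f(\zeta)+t\psi(\zeta):\ \zeta\in B(z,r)\cap V\}.
\]
On $K$ we have $f\le f_t\le f+t/2+t\sup_B\psi$. So it suffices to show that
$f_t$ is continuous and plurisubharmonic on $\omega$.

Fix $b\in K$, and let $w$ be given by Lemma \ref{glue} with $D=B(b,2r)$ and
$c=f(b)+t/2$. Then $w(b)>c$, because $\psi(b)\ge1$. Let $z\in B(b,r)$, and put
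$m(z,\rho)=\sup_{B(z,\rho)}w$ for $0<\rho<2r-|z-b|$. Since $b\in B(z,r)$, we
have $m(z,r)>c$. The points where $w=c$ therefore do not affect this supremum,
and
\[
f_t(z)=m(z,r).
\]
By the three circles theorem $m(z,\rho)$ is convex in $\log\rho$, hence
continuous at $\rho=r$. For small $\varepsilon$ and $|z'-z|<\varepsilon$ we
have $m(z,r-\varepsilon)\le m(z',r)\le m(z,r+\varepsilon)$. Thus $f_t$ is
continuous on $B(b,r)$. There it is the supremum of the plurisubharmonic
functions $w(\,\cdot+\xi)$, $|\xi|<r$, so it is plurisubharmonic.
\end{proof}

\begin{cor}[{\cite[Theorem 2.17]{EKW}}]\label{strong}
Let $f\in\FPSH(U)$ be finite. There is a pluripolar set $E$, $\calf$-closed in
$U$, such that $f$ is $C$-strongly $\calf$-plurisubharmonic on $U\setminus E$.
\end{cor}

\begin{proof}
Let $U\setminus E$ be the union of all $\calf$-open sets $V\subset U$ such
that $f|_V$ is continuous. By Corollary \ref{diff}, Lemma \ref{brelot} and
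(B), the set $E$ is pluripolar. Apply Theorem \ref{approx} to each $V$.
\end{proof}

\begin{remark}
Corollary \ref{strong} extends to any $\calf$-plurisubharmonic
$f\not\equiv-\infty$ on an $\calf$-domain. One adds to $E$ the set
$\{f=-\infty\}$, which is $\calf$-closed and pluripolar by
\cite[Corollary 3.2 and Theorem 4.1]{EW2}.
\end{remark}

\begin{thebibliography}{HCLL}

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor,
\emph{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982), 1--40.

\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor,
\emph{Fine topology, \v Silov boundary, and $(dd^c)^n$},
J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem[CW]{CW} U. Cegrell and J. Wiklund,
\emph{A Monge-Amp\`ere norm for delta-plurisubharmonic functions},
Math. Scand. \textbf{97} (2005), 201--216.

\bibitem[EK]{EK} M. El Kadiri,
\emph{Fonctions finement plurisousharmoniques et topologie plurifine},
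Rend. Accad. Naz. Sci. XL Mem. Mat. Appl. (5) \textbf{27} (2003), 77--88.

\bibitem[EFW]{EFW} M. El Kadiri, B. Fuglede and J. Wiegerinck,
\emph{Plurisubharmonic and holomorphic functions relative to the plurifine
topology}, J. Math. Anal. Appl. \textbf{381} (2011), 706--723;
arXiv:1011.4472.

\bibitem[EKW]{EKW} M. El Kadiri and J. Wiegerinck,
\emph{Plurifinely plurisubharmonic functions and the Monge Amp\`ere operator},
Potential Anal. \textbf{41} (2014), 469--485; arXiv:1209.3127.

\bibitem[EW1]{EW1} S. El Marzguioui and J. Wiegerinck,
\emph{Connectedness in the pluri-fine topology},
Contemp. Math. \textbf{481} (2009), 105--115; arXiv:0801.4652.

\bibitem[EW2]{EW2} S. El Marzguioui and J. Wiegerinck,
\emph{Continuity properties of finely plurisubharmonic functions and
pluripolarity}, Indiana Univ. Math. J. \textbf{59} (2010), 1793--1800;
arXiv:0906.2081.

\bibitem[F1]{F1} B. Fuglede,
\emph{Finely Harmonic Functions},
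Lecture Notes in Math. \textbf{289}, Springer, 1972.

\bibitem[F2]{F2} B. Fuglede,
\emph{Fonctions finement holomorphes de plusieurs variables -- un essai},
Lecture Notes in Math. \textbf{1198}, Springer, 1986, 133--145.

\bibitem[HCLL]{HCLL} N. X. Hong, H. V. Can, N. T. Lien and P. T. Lieu,
\emph{Complex Monge-Amp\`ere equations for plurifinely plurisubharmonic
functions}, arXiv:2206.09323.

\bibitem[K]{K} M. Klimek,
\emph{Pluripotential Theory}, Clarendon Press, Oxford, 1991.

\bibitem[TVH]{TVH} N. V. Trao, H. Viet and N. X. Hong,
\emph{Approximation of plurifinely plurisubharmonic functions},
arXiv:1605.03309.

\bibitem[W]{W} J. Wiegerinck,
\emph{Plurifine potential theory},
Ann. Polon. Math. \textbf{106} (2012), 275--292; arXiv:1207.0620.

\end{thebibliography}
\end{document}
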